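\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SK}{\operatorname{SK}_1}
\newcommand{\KK}{\operatorname{K}_1}
\newcommand{\EL}{\operatorname{E}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sub}{\subseteq}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
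\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\title{Products of idempotents in matrix monoids over\\ Dedekind domains, and in their variants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a field, every singular square matrix is a product of idempotents. We determine what becomes of this theorem over a Dedekind domain $R$. For $n\geq3$, we describe the idempotent generated subsemigroup of $M_n(R)$. It contains every matrix of nullity at least $2$, and it contains a matrix of nullity $1$ precisely when an explicit class in the group $\SK$ of a localisation of $R$ is trivial. Over rings of algebraic integers, we calculate the number of factors needed, up to an absolute additive constant. We also show that every singular $2\times2$ matrix over $\Z[\sqrt{10}]$, and over any ring of integers with infinitely many units, is a product of idempotents. This disproves a conjecture of Salce and Zanardo. In certain variants of $M_n(R)$, the obstruction turns out to be the one that governs the congruence subgroup problem.
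\end{abstract}

\section{Introduction}\label{sect:intro}

Howie proved in 1966 that the non-invertible self-maps of a finite set are products of idempotent maps \cite{Howie}, and a year later Erdos reached the same conclusion for singular matrices over a field \cite{Erdos}. These theorems set the pattern for a large body of work. One takes a natural semigroup, and asks which of its elements are products of idempotents and how many factors they need. For matrices over a field, Ballantine \cite{Ballantine} answered the second question: a singular matrix $A$ needs exactly
\[
b(A)=\left\lceil\frac{\rank(I-A)}{\operatorname{nullity}(A)}\right\rceil
\]
factors. Dolinka and East \cite{DE1} took up the first question for the \emph{variants} of a finite full transformation semigroup, in which the product is replaced by $f\star g=fag$ for a fixed element $a$. They found a close analogue of Howie's theorem, and later did the same for matrices over a field \cite{DE2}. In each of these cases the monoid one starts from is regular. The present article treats the classical non-regular case, that of matrices over an integral domain.

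A domain $R$ is said to satisfy $\ID_n$ if every singular matrix in $M_n(R)$ is a product of idempotents. Laffey \cite{Laffey1} showed that Euclidean domains satisfy $\ID_n$ for all $n$. Fountain \cite{Fountain} studied principal ideal domains, and Ruitenburg \cite{Ruitenburg} showed that a B\'ezout domain satisfies $\ID_n$ for all $n$ precisely when its invertible matrices are products of elementary and diagonal ones. Bhaskara Rao \cite{Rao} proved that a projective-free domain with $\ID_2$ is a B\'ezout domain, and Salce and Zanardo \cite{SZ} conjectured that \emph{every} domain with $\ID_2$ is a B\'ezout domain. Cossu and Zanardo showed that such a domain must be Pr\"ufer \cite{CZ1}. Over real quadratic rings of integers they used a theorem of Vaserstein to factorise all products of a column and a row \cite{CZ2}, but left $\ID_2$ open. As for the number of factors, Laffey \cite{Laffey2} gave a linear bound for integer matrices of size $n\geq3$, which Lenders and Xue \cite{LX} lowered to $3n+1$.

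We answer the first question for all Dedekind domains when $n\geq3$, and the second, up to an additive constant, for all rings of integers. Sections \ref{sect:lattices} and \ref{sect:moves} collect the background and translate products of idempotents into sequences of moves between injective maps. The main results then appear in the following order.
\begin{itemize}
\item In Section \ref{sect:length}, we show that Ballantine's formula survives up to an additive constant (Theorem \ref{thm:length}). Over any Dedekind domain, a matrix $A$ of nullity at least $2$ is a product of at most $b(A)+12$ idempotents. Over rings of $S$-integers, with $n\geq3$, every singular matrix is a product of at most $b(A)+C\leq n+C$ idempotents, where $C$ is absolute.
\item In Section \ref{sect:IG}, we describe the idempotent generated subsemigroup of $M_n(R)$ for $n\geq3$ (Theorem \ref{thm:main}). Given $A$ of nullity $1$, invert the primes modulo which its rank drops, and make a rank one correction to obtain a matrix of determinant $1$. Then $A$ is a product of idempotents if and only if this matrix is a product of elementary matrices over the larger ring. It follows that a Noetherian domain satisfies $\ID_n$ if and only if it is a Dedekind domain with trivial $\SK$ (Corollary \ref{cor:noeth}).
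\item In Section \ref{sect:two}, we characterise the Noetherian domains with $\ID_2$ (Theorem \ref{thm:two}), and find that the Salce--Zanardo conjecture is false. The ring of integers of a number field fails $\ID_n$ only when $n=2$ and the ring is imaginary quadratic and not Euclidean (Corollary \ref{cor:integers}).
\item In Section \ref{sect:variants}, we return to variants. The description of Dolinka and East extends to idempotent sandwich matrices (Proposition \ref{prop:variant}), while non-regular sandwich matrices bring in the relative groups $\SK(R,\q)$ (Theorem \ref{thm:variant}).
\end{itemize}
Reading products of idempotents as paths goes back to Graham \cite{Graham} and Houghton \cite{Houghton}, and the link with elementary matrices is in \cite{Laffey1,Ruitenburg,FL}. The results we borrow from algebraic K-theory are stated where they are needed.

\section{Lattices over Dedekind domains}\label{sect:lattices}

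Unless we say otherwise, $R$ is a Dedekind domain that is not a field, $F$ is its field of fractions, and a \emph{prime} is a non-zero prime ideal. We call $R$ \emph{arithmetic} if it is the ring of $S$-integers of a global field, for a finite non-empty set $S$ of places containing the archimedean ones. Maps are written on the right, so matrices act on row vectors.

A \emph{lattice} is a finitely generated torsion-free $R$-module, and a \emph{line} is a lattice of rank $1$. We use the following standard facts freely.
\begin{itemize}
\item Lattices are projective. A submodule $M$ of a lattice $P$ is a direct summand if and only if $P/M$ is torsion-free. The smallest summand containing $M$ is $\overline M=P\cap FM$.
\item A map of lattices is a split injection (respectively, a surjection) if and only if it is injective (respectively, surjective) modulo every prime. An injection stays injective modulo all but finitely many primes.
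\item A lattice is determined by its rank and its determinant line. Hence a lattice of rank greater than $k$ has every lattice of rank $k$ as a summand.
\item A map of lattices may be prescribed modulo finitely many prime powers, by the Chinese Remainder Theorem.
\end{itemize}
The next lemma is a form of the usual stable range property.

\begin{lemma}\label{lem:position}
Let $X$ and $V$ be lattices with $\rank(V)>\rank(X)$.
\begin{itemize}
\item[(i)] If $\fa$ is a non-zero ideal, then every coset of $\fa\Hom(X,V)$ in $\Hom(X,V)$ contains a map that is injective modulo each prime not dividing $\fa$. Dually, every coset of $\fa\Hom(V,X)$ contains a map that is surjective modulo each such prime.
\item[(ii)] If $(y,z):X\to V\oplus W$ is a split injection of lattices, then $y+z\mu$ is a split injection for some $\mu:W\to V$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose first that $X$ is a line, and write $\Hom(X,V)$ as a direct sum of at least two lines. Adjust the first coordinate within its coset so that it is non-zero. It then vanishes modulo only finitely many primes. Adjust the second coordinate so that it does not vanish modulo those of them that do not divide $\fa$. In general, write $X=X'\oplus X''$ with $X''$ a line. Choose a suitable map $y$ on $X'$ by induction, and apply the first case to maps $X''\to V/\overline{X'y}$, whose target has rank at least $2$.

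(ii) The map $y$ is split on the summand $X_0=\ker(z)$. Passing to $X/X_0$ and $V/X_0y$, we may assume that $z$ is injective. Then $z\Hom(W,V)$ contains $\fa\Hom(X,V)$ for some $\fa\neq0$. Modulo a prime dividing $\fa$, the map $z$ is injective on $\ker(y)$. So, modulo that prime, we can choose $\mu$ to be injective on $\ker(y)z$ and to have image in a complement of the image of $y$. This makes $y+z\mu$ injective modulo that prime. Do this for all primes dividing $\fa$ at once, and then apply (i) to the coset of $y+z\mu$.
\end{proof}

For a non-zero ideal $\q$, let $\GL_n(R,\q)$ and $\SL_n(R,\q)$ be the groups of matrices congruent to $I$ modulo $\q$. Let $\EL_n(R)$ be the group generated by the elementary matrices $e_{ij}(x)$, and let $\EL_n(R,\q)$ be the normal closure in $\EL_n(R)$ of those with $x\in\q$. The group $\SK(R,\q)$ is the direct limit of the quotients $\SL_n(R,\q)/\EL_n(R,\q)$. We write $\SK(R)=\SK(R,R)$, and recall that $\KK(R)=R^\times\times\SK(R)$.

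\begin{thm}[Bass, Milnor and Serre \cite{BMS}]\label{thm:BMS}\leavevmode
\begin{itemize}
\item[(i)] The natural map $\SL_n(R,\q)\to\SK(R,\q)$ is surjective for $n\geq2$, and has kernel $\EL_n(R,\q)$ for $n\geq3$.
\item[(ii)] If $R$ is arithmetic, then $\SK(R,\q)$ is trivial unless $R$ is the ring of integers of a totally imaginary number field. In that case it is cyclic of order dividing the number $w$ of roots of unity in $F$, and it is trivial if $\q$ is coprime to $w$.
\end{itemize}
\end{thm}

An automorphism $u$ of a finitely generated $R$-module $T$ has a class $[T,u]\in\KK(R)$. This class is multiplicative in $u$, and if $u$ preserves a submodule $T_0$, then $[T,u]=[T_0,u][T/T_0,u]$; see \cite{Bass}. A \emph{transvection} of a lattice $P$ is an automorphism $1+\lambda$, where $P\lambda\sub X$ and $X\lambda=0$ for some rank one summand $X$. Elementary matrices are transvections. An automorphism that is the identity on a submodule and on the quotient has trivial class, and in particular so does a transvection.

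For a finite set $\Sigma$ of primes, let $R_\Sigma$ be the ring of elements of $F$ that are integral at every prime outside $\Sigma$. It is a Dedekind domain or a field. The following is part of the localisation sequence.

\begin{thm}[Bass \cite{Bass}; Quillen \cite{Quillen}]\label{thm:loc}
The kernel of $\KK(R)\to\KK(R_\Sigma)$ consists of the products $\prod_{\p\in\Sigma}[R/\p,t_\p]$, where $t_\p\in(R/\p)^\times$.
\end{thm}

\section{Idempotents and moves}\label{sect:moves}

Let $P=R^n$, and let $Q$ be a lattice of rank $n-c$, where $c\geq1$. For an injection $\psi:Q\to P$, put $L_\psi=\overline{Q\psi}$, and let $\Sigma(\psi)$ be the finite set of primes modulo which $\psi$ is not injective. We write $\phi\to\psi$, and call this a \emph{move}, if
\[
Q(\phi-\psi)\sub V\qquad\text{for some complement $V$ of $L_\psi$ in $P$.}
\]
Then $\psi=\phi e$, where $e$ is the projection onto $L_\psi$ along $V$. So $\phi$ is injective and $\Sigma(\phi)\sub\Sigma(\psi)$. In particular, all terms of a sequence of moves that ends in a split injection are split. Let $d(\phi,\psi)$ be the least number of moves leading from $\phi$ to $\psi$, or $\infty$ if there is no such sequence.

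A matrix $A\in M_n(R)$ of nullity $c$ factorises as $A=s\psi$, where $s$ is the quotient map from $P$ onto $Q=P/\ker(A)$, and $\psi$ is injective. We call this the \emph{standard factorisation} of $A$. A \emph{section} is a map $\phi:Q\to P$ with $\phi s=1$. Let $\ell(A)$ be the least number of idempotents with product $A$, or $\infty$ if there is no such product.

\begin{lemma}\label{lem:paths}
Let $A=s\psi$ be the standard factorisation of a singular matrix, and let $\phi$ be a section. Then $\ell(A)\leq1+d(\phi,\psi)$. If $c=1$, then also $d(\phi,\psi)\leq\ell(A)$.
\end{lemma}

\begin{proof}
The first statement holds because $s\phi$ is idempotent. Suppose that $c=1$ and $A=e_1\cdots e_k$, where the $e_i$ are idempotents other than $I$. Each $e_i$ has nullity $1$. The summand $\ker(e_1)$ lies in $\ker(A)$ and has the same rank, so the two are equal, and $e_1=s\phi_1$ for a section $\phi_1$. The difference $\phi-\phi_1$ has image in $\ker(A)$, so $\phi\to\phi_1$. The maps $\phi_i=\phi_1e_2\cdots e_i$ are injective, and $L_{\phi_i}=Pe_i$. Hence $\phi_1\to\phi_2\to\cdots\to\phi_k=\psi$.
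\end{proof}

\begin{lemma}\label{lem:split}
Suppose an injection $\psi:Q\to P$ is split on a summand $Q_1$ of $Q$, and put $m=\rank(Q/Q_1)$. Then there is a split injection $\chi$ that agrees with $\psi$ on $Q_1$ and has $d(\chi,\psi)\leq\lceil m/c\rceil$.
\end{lemma}

\begin{proof}
For $\p\in\Sigma(\psi)$, let $Z_\p$ be the kernel of $\psi$ modulo $\p$. It meets $Q_1/\p Q_1$ trivially, so its dimension is at most $m$. Write $P=L_\psi\oplus V$. Choose $\mu:Q\to V$ that vanishes on $Q_1$ and has rank $\min\{c,\dim Z_\p\}$ on each $Z_\p$. Then $\psi+\mu\to\psi$, and the kernel of $\psi+\mu$ modulo $\p$ is $Z_\p\cap\ker(\mu)$. So each dimension falls by $c$, or to $0$. Now repeat.
\end{proof}

Given a decomposition $P=M\oplus V$, we extend maps defined on one summand by zero on the other, and put
\[
U^+=\{1+\mu:\mu\in\Hom(M,V)\},\quad U^-=\{1+\nu:\nu\in\Hom(V,M)\},\quad \EL(M,V)=\langle U^+,U^-\rangle.
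\]

\begin{lemma}\label{lem:elementary}
Let $\phi,\psi:Q\to P$ be split injections, and write $P=M\oplus V$ with $M=Q\phi$. Then $d(\phi,\psi)<\infty$ if and only if $\psi=\phi g$ for some $g\in\EL(M,V)$. If $g$ is a word in $U^+\cup U^-$ with $k$ letters from $U^+$, then $d(\phi,\phi g)\leq k$.
\end{lemma}

\begin{proof}
Let $g\in\EL(M,V)$. If $u\in U^-$, then $\phi ug=\phi g$. If $u\in U^+$, then $\phi g-\phi ug$ has image in $Vg=Vug$, which is a complement of $Mug$, so $\phi g\to\phi ug$. This proves sufficiency, and the bound.

Conversely, suppose that $\phi g\to\chi$ with $\chi$ split, using a complement $V'$ of $Q\chi$. As $\phi g$ and $\chi$ agree modulo $V'$, the summand $V'$ is also a complement of $Mg$. So $V'=Vug$ for some $u\in U^-$. Now $\chi(ug)^{-1}-\phi$ has image in $V$, and therefore $\chi=\phi u'ug$ for some $u'\in U^+$. Necessity follows by induction on the number of moves.
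\end{proof}

For the rest of this section, $c=1$. Given split injections $\phi,\psi:Q\to P$, complements of $Q\phi$ and $Q\psi$ are lines with the same determinant, and so are isomorphic. After adjusting an isomorphism between them by a unit, we obtain
\begin{equation}\label{eq:g}
g\in\SL(P)\qquad\text{with}\qquad\phi g=\psi.
\end{equation}
This $g$ is unique up to left multiplication by $U^-$. We may therefore define $[\phi,\psi]\in\SK(R)$ to be its class. Clearly $[\phi,\chi][\chi,\psi]=[\phi,\psi]$. This definition and Lemma \ref{lem:elementary} are equally valid over a field.

\begin{lemma}\label{lem:transvection}
If $n\geq3$ and $P=M\oplus V$ with $V$ a line, then every transvection of $P$ is a product of at most $13$ elements of $U^+\cup U^-$.
\end{lemma}

\begin{proof}
Let $1+\lambda$ be a transvection with line $X$. By Lemma \ref{lem:position}(ii), some element of $U^-$ makes the $M$-component of the inclusion $X\to P$ split. An element of $U^+$ then clears the $V$-component. So after a conjugation, which costs four factors, we may assume that $X\sub M$.

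Write $\lambda=\lambda'+\nu$, where $\lambda'$ vanishes on $V$ and $\nu$ vanishes on $M$. Then $1+\lambda=(1+\lambda')(1+\nu)$, and $1+\nu\in U^-$. Every line has two generators, so $1_X=\beta_1\alpha_1+\beta_2\alpha_2$ for some $\beta_i:X\to V$ and $\alpha_i:V\to X$. Put $\mu_i=\lambda'\beta_i$. As $X\lambda'=0$, we have $\alpha_i\mu_j=0$, and hence
\[
(1+\mu_i)(1+\alpha_i)(1-\mu_i)(1-\alpha_i)=1+\mu_i\alpha_i.
\]
The product of these two commutators is $1+\lambda'$.
\end{proof}

\begin{prop}\label{prop:split}
Suppose $n\geq3$ and $c=1$. If $\phi$ and $\psi$ are split, then $d(\phi,\psi)<\infty$ if and only if $[\phi,\psi]=1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:transvection}, $\EL(M,V)$ contains $\EL_n(R)$. Its generators have trivial class, so Theorem \ref{thm:BMS}(i) shows that it is the kernel of $\SL_n(R)\to\SK(R)$. Now apply Lemma \ref{lem:elementary}.
\end{proof}

\section{The length function}\label{sect:length}

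A move changes a map by a map of rank at most $c$. To match Ballantine's formula, we must therefore arrange that nearly every move corrects $c$ further dimensions. The following condition makes this possible, and the point of the next lemma is that it can be maintained. If $\phi$ is a split injection and $\psi$ is an injection, we say that $\psi$ is \emph{transverse} to $\phi$ if $Q\phi+L_\psi=P$.

\begin{lemma}\label{lem:step}
Suppose $\psi$ is transverse to $\phi$, and agrees with it on a summand $Q_1$ with $\rank(Q/Q_1)>3c$. Then there is a move $\psi'\to\psi$ such that $\psi'$ is transverse to $\phi$, and agrees with it on a summand of rank $\rank(Q_1)+c$.
\end{lemma}

\begin{proof}
Put $L=L_\psi$ and $N=P/L$. Let $\mu_0:Q\to N$ be $\phi$ followed by the quotient map. It is surjective, and vanishes on $Q_1$. Put $Q_0=\ker(\mu_0)$ and $H=Q_0\phi=Q\phi\cap L$. We claim that there is a map $\mu:Q\to N$, vanishing on $Q_1$, whose kernel $Y$ satisfies
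\[
\text{(a)}\quad Q_0\mu=N,\qquad\qquad\text{(b)}\quad H+\overline{Y\psi}=L.
\]

Grant this for the moment. By (a), the map $(\mu_0,\mu):Q\to N\oplus N$ is surjective, so there is $x:N\to Q$ with $x\mu_0=x\mu=1$. Put $X=Nx$, so that $Q=X\oplus Y$. The map $v=x(\phi-\psi)$ splits the quotient map $P\to N$, so $Nv$ is a complement of $L$. Thus $\psi'=\psi+\mu v$ satisfies $\psi'\to\psi$. It agrees with $\psi$ on $Y$, and with $\phi$ on $X$, and hence with $\phi$ on the summand $Q_1\oplus X$. Finally, (b) gives
\[
Q\phi+L_{\psi'}\supseteq X\phi+H+\overline{Y\psi}=X\phi+L=P.
\]

To prove the claim, we factor out $Q_1$ and $Q_1\phi$. So assume that $Q_1=0$, and that $Q$ has rank $m>3c$. Since $L/H\cong P/Q\phi$, the lattices $Q_0$ and $H$ are summands of corank $c$ in $Q$ and $L$, respectively. Both (a) and (b) may be checked after localising at each prime.

Let $\p\in\Sigma(\psi)$, and let $\pi$ be a uniformiser at $\p$. Choose bases $q_1,\ldots,q_m$ of $Q_\p$ and $l_1,\ldots,l_m$ of $L_\p$ with $q_i\psi=\pi^{a_i}l_i$, and put $a=\max_i a_i$. Some $c$ of the $q_i$ span a complement of $(Q_0)_\p$, and some $c$ of the $l_i$ span a complement of $H_\p$. Choose a set $J$ of $c$ indices that avoids both of these index sets. Then $(Q_0)_\p$ and $H_\p$ both project onto the coordinates in $J$. Identify $N_\p$ with $R_\p^J$, and suppose that
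\begin{equation}\label{eq:cong}
\text{$\mu$ is congruent modulo $\p^{a+1}$ to the projection onto the coordinates in $J$.}
\end{equation}
Then (a) holds at $\p$. Moreover, the map $\theta=\psi^{-1}\mu\operatorname{diag}(\pi^{a_i})_{i\in J}$ takes $L_\p$ into $R_\p^J$, and is congruent modulo $\p$ to the coordinate projection. So $\theta$ is surjective on $H_\p$. Its kernel is the localisation of $\overline{Y\psi}$, so (b) holds at $\p$ as well.

Choose $\mu$ satisfying \eqref{eq:cong} for every $\p\in\Sigma(\psi)$. The summand $W=\{q\in Q_0:q\psi\in H\}$ of $Q$ has rank at least $m-2c>c$. By Lemma \ref{lem:position}(i), we may alter $\mu$ on $W$, without disturbing \eqref{eq:cong}, so that it maps $W$ onto $N$ modulo every prime outside $\Sigma(\psi)$. At such a prime, (a) is clear. Also $W_\p+Y_\p=Q_\p$, and $\psi$ is an isomorphism $Q_\p\to L_\p$, which gives (b).
\end{proof}

\begin{prop}\label{prop:reduce}
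Let $A=s\psi$ be singular, of nullity $c$. There are a section $\phi$, a split injection $\chi$ and a summand $Q_1$ of $Q$ such that $\phi=\chi$ on $Q_1$,
\[
\rank(Q/Q_1)\leq3c\qquad\text{and}\qquad\ell(A)\leq b(A)+d(\phi,\chi).
\]
\end{prop}

\begin{proof}
Put $K=\ker(A)$ and $G=\ker(I-A)$. If $z\in P$ has a non-zero multiple in $G\oplus K$, then $zA\in G$ and $z-zA\in K$. So $G\oplus K$ is a summand of $P$, and $Gs$ is a summand of $Q$, of corank $m=\rank(I-A)-c$. Write $P=M_0\oplus K$ with $G\sub M_0$. Any section whose image contains $G$ agrees with $\psi$ on $Gs$.

If $m\leq3c$, let $\phi$ be the section with image $M_0$. Suppose $m>3c$. The summand $(L_\psi\cap M_0)/G$ of $M_0/G$ has rank at least $m-c>c$, so it maps onto $K$. Hence there is a retraction $\lambda:P\to K$ with $G\lambda=0$ and $L_\psi\lambda=K$. Let $\phi$ be the section with image $\ker(\lambda)$. Then $\psi$ is transverse to $\phi$.

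In either case, apply Lemma \ref{lem:step} until the corank of the summand is at most $3c$, and then apply Lemma \ref{lem:split}. This gives $\chi$ with $d(\chi,\psi)\leq\lceil m/c\rceil=b(A)-1$, and Lemma \ref{lem:paths} completes the proof.
\end{proof}

\begin{lemma}\label{lem:c2}
Suppose $c\geq2$. If split injections $\phi$ and $\chi$ agree on a summand $Q_1$ of corank $m$, then $d(\phi,\chi)\leq2\lceil m/(c-1)\rceil$.
\end{lemma}

\begin{proof}
Write $P=M\oplus V$ with $M=Q\phi$, and $Q=Q_1\oplus X\oplus Q_2$ with $\rank(X)=\min\{m,c-1\}$. Let $y$ and $z$ be the components of $\chi|_X$ in $V$ and $(X\oplus Q_2)\phi$. The pair $(y,z)$ is split, because $\chi$ is split and $Q_1\chi=Q_1\phi$.

We multiply $\chi$ on the right by three automorphisms, each of which fixes $Q_1\phi$ pointwise. By Lemma \ref{lem:position}(ii), an element of $U^+$ makes the $V$-component of $\chi|_X$ split. An element of $U^-$ then makes the $M$-component equal to $\phi|_X$. A second element of $U^+$, which is the identity on $(Q_1\oplus Q_2)\phi$, then clears the $V$-component. The resulting map agrees with $\phi$ on $Q_1\oplus X$.

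Repeating this, we obtain $\chi g=\phi$, where $g$ is a word with $2\lceil m/(c-1)\rceil$ letters from $U^+$. Apply Lemma \ref{lem:elementary} to $g^{-1}$.
\end{proof}

For nullity $1$ we need bounded elementary generation. This was first proved for rings of integers by Carter and Keller \cite{CK}. We use the following uniform version.

\begin{thm}[Kunyavski\u\i, Plotkin and Vavilov \cite{KPV}]\label{thm:KPV}
For each $k\geq3$ there is a number $w_k$ such that, for every arithmetic ring $R$, each element of $\SL_k(R)$ is a product of at most $w_k$ elementary matrices.
\end{thm}

\begin{thm}\label{thm:length}
Let $A\in M_n(R)$ be singular, of nullity $c$. Then $\ell(A)\geq b(A)$.
\begin{itemize}
\item[(i)] If $c\geq2$, then $\ell(A)\leq b(A)+12$.
\item[(ii)] If $c=1$, $n\geq3$ and $R$ is arithmetic, then $\ell(A)\leq b(A)+C$, where $C$ is an absolute constant.
\end{itemize}
\end{thm}

\begin{proof}
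The function $B\mapsto\rank(I-B)$ is subadditive on products, and is at most $c$ on each idempotent factor of $A$. This gives the lower bound. Let $\phi$, $\chi$ and $Q_1$ be as in Proposition \ref{prop:reduce}. Part (i) follows from Lemma \ref{lem:c2}, since $3c/(c-1)\leq6$.

For (ii), choose $g\in\SL(P)$ with $\phi g=\chi$. It fixes $M_1=Q_1\phi$ pointwise, and $P=M_1\oplus Z$ with $\rank(Z)\leq4$. The projection of $Zg$ to $M_1$ lies in a summand $W$ of rank at most $4$. Write $M_1=W\oplus P''$ and $P'=W\oplus Z$. Then $g$ preserves $P'$ and is the identity on $P''$, and $\rank(P')\leq8$.

If $n\geq10$, enlarge $P'$ by a summand of $P''$ so that it becomes free of rank $9$. If $n\leq9$, replace $P'$ by $P$. By Theorem \ref{thm:KPV}, $g$ is a product of at most $w=\max\{w_3,\ldots,w_9\}$ transvections of $P$. Lemmas \ref{lem:transvection} and \ref{lem:elementary} now give $d(\phi,\chi)\leq13w$.
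\end{proof}

\begin{rem}
A nilpotent Jordan block has $b(A)=n$. So for arithmetic $R$ and $n\geq3$, the greatest length of a singular matrix is $n+O(1)$, uniformly in $R$.
\end{rem}

\section{The idempotent generated subsemigroup of $M_n(R)$}\label{sect:IG}

By Theorem \ref{thm:length}, it remains to decide which matrices of nullity $1$ are products of idempotents. Let $A=s\psi$ be such a matrix, and let $\phi$ be a section. The set $\Sigma=\Sigma(\psi)$ consists of the primes modulo which $A$ has rank less than $n-1$. Over $R_\Sigma$ the injection $\psi$ is split, so we may define
\[
\tau(A)=[\phi,\psi]\in\SK(R_\Sigma).
\]
Any two sections over $R_\Sigma$ differ by a transvection, so $\tau(A)$ does not depend on $\phi$. It also has a direct description.

\begin{lemma}\label{lem:tau}
There exists $g\in\SL_n(R_\Sigma)$ with $\rank(g-A)=1$, and $\tau(A)$ is the class of any such $g$.
\end{lemma}

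\begin{proof}
We work over $R_\Sigma$. If $g$ is as in \eqref{eq:g}, then $g-A$ is non-zero and vanishes on $Q\phi$, so it has rank $1$. Conversely, suppose $\rank(g-A)=1$, and put $M=\ker(g-A)$. Modulo any maximal ideal, the reductions of $M$ and $\ker(A)$ meet trivially, because $g$ kills their intersection. So $M$ is a complement of $\ker(A)$. The corresponding section $\phi'$ satisfies $\phi'g=\phi'A=\psi$.
\end{proof}

The next lemma is the key step. It shows that a move into a non-split injection can be used to change the class in $\SK(R)$ in a controlled way.

\begin{lemma}\label{lem:twist}
Let $\psi:Q\to P$ be an injection with $c=1$. Write $P=L_\psi\oplus V$, and put $T=L_\psi/Q\psi$. Suppose $\mu:Q\to V$ is such that $\psi+\mu$ is split. If $t\in R$ lies in no prime of $\Sigma(\psi)$, then $\chi_t=\psi+t\mu$ is split, and
\[
[\chi_1,\chi_t]=[T,t]^{-1}.
\]
\end{lemma}

\begin{proof}
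Modulo a prime of $\Sigma(\psi)$, the maps $\chi_t$ and $\chi_1$ have the same kernel. Modulo any other prime, $\psi$ is already injective. So $\chi_t$ is split. Note also that $t$ acts invertibly on $T$.

Put $P_0=Q\psi\oplus V=Q\chi_t\oplus V$, so that $P/P_0=T$. Let $p_t:P\to FV$ be the projection along the span of $Q\chi_t$. Its kernel is $Q\chi_t$, and the preimage of $V$ is $P_0$. So $p_t$ induces an embedding $\bar p_t:T\to FV/V$. On $L_\psi$ we have $p_t=tp_1$, and hence $\bar p_t=t\bar p_1$. It follows that $p_t$ and $p_1$ have the same image $N$, which is a line.

We now have two split exact sequences $0\to Q\to P\to N\to0$. So there is $g\in\GL(P)$ with
\[
\chi_1g=\chi_t\qquad\text{and}\qquad gp_t=p_1.
\]
This $g$ preserves $P_0$, and acts on $T$ as $t^{-1}$.

Let $h$ be the transvection of $P_0$ that fixes $V$ pointwise and sends $q\psi$ to $q\psi+(t-1)q\mu$. It also satisfies $\chi_1h=\chi_t$, and $hp_t=p_1$ on $P_0$. So $gh^{-1}$ is the identity on $Q\chi_1$ and on $P_0/Q\chi_1$. Therefore $\det(g)=1$ and $[P_0,g]=1$. We conclude that $[P,g]=[P_0,g][T,g]=[T,t]^{-1}$.
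\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be a Dedekind domain, and let $n\geq3$. The idempotent generated subsemigroup of $M_n(R)$ consists of the identity, all matrices of nullity at least $2$, and those matrices $A$ of nullity $1$ for which $\tau(A)=1$.
\end{thm}

\begin{proof}
The identity is the only non-singular idempotent, and Theorem \ref{thm:length}(i) covers nullity at least $2$. So let $A=s\psi$ have nullity $1$, let $\phi$ be a section, and put $\Sigma=\Sigma(\psi)$.

Over $R_\Sigma$, a sequence of moves ending in $\psi$ becomes a sequence of moves between split injections. By Lemma \ref{lem:elementary}, we therefore have the following.
\begin{equation}\label{eq:image}
\text{If $\chi$ is split and $d(\chi,\psi)<\infty$, then $[\phi,\chi]\in\SK(R)$ maps to $\tau(A)$.}
\end{equation}
If $A$ is a product of idempotents, then Lemma \ref{lem:paths} allows us to take $\chi=\phi$, and so $\tau(A)=1$.

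Conversely, suppose $\tau(A)=1$. The module $L_\psi/Q\psi$ has finite length and support $\Sigma$, so it has a submodule $T\cong\bigoplus_{\p\in\Sigma}R/\p$. Let $Q'$ be the preimage of $T$ in $L_\psi$. Write $\psi=\iota\psi'$, where $\iota:Q\to Q'$ has cokernel $T$, and $\psi':Q'\to P$ is the inclusion. By Lemma \ref{lem:split}, some split injection $\chi':Q'\to P$ has $d(\chi',\psi')<\infty$. Composing with $\iota$ takes moves to moves. So $\psi_1=\iota\chi'$ satisfies
\[
d(\psi_1,\psi)<\infty\qquad\text{and}\qquad L_{\psi_1}/Q\psi_1\cong T.
\]

Write $P=L_{\psi_1}\oplus V$. Modulo each $\p\in\Sigma$, the kernel of $\psi_1$ has dimension $1$. Choose $\mu:Q\to V$ that is non-zero on each of these kernels. Then $\chi_1=\psi_1+\mu$ is split, and $\chi_1\to\psi_1$. By \eqref{eq:image}, the class $[\phi,\chi_1]$ lies in the kernel of $\KK(R)\to\KK(R_\Sigma)$. By Theorem \ref{thm:loc} and the Chinese Remainder Theorem, it equals $[T,t]$ for some $t\in R$ lying in no prime of $\Sigma$.

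Put $\chi_t=\psi_1+t\mu$. Lemma \ref{lem:twist}, applied to $\psi_1$, gives
\[
[\phi,\chi_t]=[\phi,\chi_1][\chi_1,\chi_t]=1.
\]
So $d(\phi,\chi_t)<\infty$, by Proposition \ref{prop:split}. As $\chi_t\to\psi_1$, it follows that $d(\phi,\psi)<\infty$, and Lemma \ref{lem:paths} shows that $A$ is a product of idempotents.
\end{proof}

\begin{eg}
Let $R=\R[x,y]/(x^2+y^2-1)$, and for non-zero $f\in R$ put
\[
A_f=f\begin{pmatrix}x&y&0\\-y&x&0\\0&0&0\end{pmatrix}.
\]
By Lemma \ref{lem:tau}, $\tau(A_f)$ is the class of $\mat xy{-y}x$ in $\SK(R[1/f])$. If $f$ has no zero on the unit circle, this class is non-trivial, since the matrix defines a non-contractible loop in $\SL_k(\R)$ for every $k\geq2$. On the other hand, $R[1/(1-x)]\cong\R[t,(1+t^2)^{-1}]$ is Euclidean. So $A_{1-x}$ is a product of idempotents, while $A_1$ and $A_{2-x}$ are not.
\end{eg}

Theorem \ref{thm:main} settles the problem $\ID_n$ for all Noetherian domains, because of the following observation. For $n=2$ it is due to Cossu and Zanardo \cite{CZ1}. Here, and in the two characterisations that use it, fields count as Dedekind domains; for them the statements follow from Erdos's theorem.

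\begin{lemma}\label{lem:prufer}
A Noetherian domain $R$ that satisfies $\ID_n$ for some $n\geq2$ is a Dedekind domain.
\end{lemma}

\begin{proof}
Let $x,y\in R$ be non-zero, and put $A=I_{n-2}\oplus\mat x0y0$. Write $A$ as a product of idempotents other than $I$, and let $e$ be the first factor. The module $\ker(A)/\ker(e)$ has rank $0$ and is torsion-free, so it is zero. Hence the image of $A$, which is $R^{n-2}\oplus(xR+yR)$, is isomorphic to the image of $e$, and is projective. Thus every non-zero ideal with two generators is invertible. So $R$ is a Noetherian Pr\"ufer domain.
\end{proof}

\begin{cor}\label{cor:noeth}
Let $n\geq3$. A Noetherian domain $R$ satisfies $\ID_n$ if and only if it is a Dedekind domain and $\SK(R)$ is trivial.
\end{cor}

\begin{proof}
We may assume that $R$ is a Dedekind domain. By Lemma \ref{lem:split} and \eqref{eq:image}, $\tau(A)$ always lies in the image of $\SK(R)$. This gives sufficiency. For $g\in\SL_{n-1}(R)$, we have $\Sigma=\varnothing$ for the matrix $g\oplus0$, and $\tau(g\oplus0)$ is the class of $g$. By Theorem \ref{thm:BMS}(i), every element of $\SK(R)$ arises in this way, which gives necessity.
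\end{proof}

\section{Matrices of size two}\label{sect:two}

When $n=2$, Lemma \ref{lem:transvection} is not available, and the groups $\EL(M,V)$ must be considered one ideal class at a time. For a non-zero fractional ideal $\fb$, put
\[
\Gamma(\fb)=\left\{\mat xyzw\in\SL_2(F):x,w\in R,\ y\in\fb,\ z\in\fb^{-1}\right\},
\]
and let $\EL(\fb)$ be the subgroup generated by its upper and lower unitriangular matrices. Up to conjugation by a diagonal matrix, this pair of groups depends only on the ideal class of $\fb$.

\begin{thm}\label{thm:two}
A Noetherian domain $R$ satisfies $\ID_2$ if and only if it is a Dedekind domain and $\EL(\fa^2)=\Gamma(\fa^2)$ for every non-zero ideal $\fa$. In particular, a Dedekind domain whose class group has exponent at most $2$ satisfies $\ID_2$ if and only if $\SL_2(R)=\EL_2(R)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:prufer}, we may assume that $R$ is a Dedekind domain. If $P=R^2$ is a direct sum $M\oplus V$ of lines, then $M\cong\fa^{-1}$ and $V\cong\fa$ for some ideal $\fa$, and every ideal class occurs. In these coordinates, $\SL(P)$ is $\Gamma(\fa^2)$ and $\EL(M,V)$ is $\EL(\fa^2)$. So the condition says that $\EL(M,V)=\SL(P)$ for every such decomposition.

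Suppose this holds, and let $A=s\psi$ have rank $1$. By Lemma \ref{lem:split}, $\psi$ is reached from a split injection $\chi$. By \eqref{eq:g} and Lemma \ref{lem:elementary}, $\chi$ is reached from any section. So $A$ is a product of idempotents. The only other singular matrix is $0$.

Conversely, suppose $\ID_2$ holds, and let $P=M\oplus V$ and $g\in\SL(P)$. Let $s:P\to M$ be the projection, and $\phi:M\to P$ the inclusion. The matrix $s\phi g$ is a product of idempotents. So Lemmas \ref{lem:paths} and \ref{lem:elementary} give $\phi g=\phi g'$ for some $g'\in\EL(M,V)$. Hence $g\in U^-g'\sub\EL(M,V)$.
\end{proof}

\begin{thm}[Vaserstein \cite{Vaserstein}; Liehl \cite{Liehl}]\label{thm:VL}
Let $R$ be a ring of $S$-integers in a number field, with infinitely many units. Then $\SL_2(R)=\EL_2(R)$. More generally, for a non-zero ideal $\q$, the matrices $e_{12}(y)$ and $e_{21}(z)$ with $y\in\q$ and $z\in R$ generate a normal subgroup of
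\[
G(\q)=\left\{\mat xyzw\in\SL_2(R):x-1,\ w-1,\ y\in\q\right\},
\]
and the quotient is isomorphic to $\SK(R,\q)$.
\end{thm}

The ring $\Z[\sqrt{10}]$ has class number $2$ and infinitely many units. So Theorem \ref{thm:two} and the first assertion of Theorem \ref{thm:VL} already give the following.

\begin{cor}
The ring $\Z[\sqrt{10}]$ satisfies $\ID_2$ but is not a B\'ezout domain. In particular, the conjecture of Salce and Zanardo is false. \qed
\end{cor}

In fact, the class group imposes no restriction at all.

\begin{cor}\label{cor:integers}
A ring of $S$-integers in a number field, with infinitely many units, satisfies $\ID_n$ for all $n$. The ring of integers of a number field $F$ fails $\ID_n$ if and only if $n=2$ and $F=\Q(\sqrt{-d})$ for a squarefree positive integer $d\notin\{1,2,3,7,11\}$.
\end{cor}

\begin{proof}
The case $n=1$ is trivial, and the case $n\geq3$ follows from Corollary \ref{cor:noeth} and Theorem \ref{thm:BMS}(ii). Suppose $n=2$ and $R$ has infinitely many units. We show that $\EL(\fb)=\Gamma(\fb)$ for every $\fb$. Changing $\fb$ within its class, we may assume that it is an ideal of $R$, coprime to the number of roots of unity in $F$. Since $R\sub\fb^{-1}$, Theorems \ref{thm:BMS}(ii) and \ref{thm:VL} give $G(\fb)\sub\EL(\fb)$.

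Now $\Gamma(\fb)=\SL(P)$, where $P=R\oplus\fb$. Both summands of $P/\fb P$ are free over the finite ring $R/\fb$. So $\SL(P/\fb P)$ is generated by unitriangular matrices, and these lift to $\EL(\fb)$. An element of $\Gamma(\fb)$ that acts trivially on $P/\fb P$ has $x-1,w-1\in\fb$, $y\in\fb^2$ and $z\in R$, so it lies in $G(\fb)$. Hence $\Gamma(\fb)=\EL(\fb)$, and Theorem \ref{thm:two} applies.

The rings of integers with finitely many units are $\Z$ and the imaginary quadratic ones. The ring $\Z$ and the five listed rings are Euclidean, and so satisfy the condition of Theorem \ref{thm:two}. For the others, $\SL_2(R)\neq\EL_2(R)$ by a theorem of Cohn \cite{Cohn}, so the condition fails for $\fa=R$.
\end{proof}

\section{Variants of $M_n(R)$}\label{sect:variants}

For $a\in M_n(R)$, the variant $M_n(R)^a$ has underlying set $M_n(R)$ and product $f\star f'=faf'$. When $a$ is idempotent, Dolinka and East \cite{DE1,DE2} describe the products of idempotents by inflating those of a smaller monoid. The same idea works over any ring, and combines with Theorems \ref{thm:length} and \ref{thm:main} to give a complete description when $r\geq3$ in the next statement.

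\begin{prop}\label{prop:variant}
Let $a=I_r\oplus0$. A matrix is a product of $k$ idempotents of $M_n(R)^a$ if and only if it has the block form
\[
\begin{pmatrix}g&gv\\ug&ugv\end{pmatrix},
\]
where $g$ is a product of $k$ idempotents of $M_r(R)$.
\end{prop}

\begin{proof}
Write $(u,g,v)$ for the displayed matrix. Then $(u,g,v)\star(u',g',v')=(u,gg',v')$, which gives sufficiency. For necessity, it is enough to treat $k=1$. If $\mat gvuw$ is an idempotent of the variant, then $g=g^2$, $v=gv$, $u=ug$ and $w=uv$. So the matrix is $(u,g,v)$.
\end{proof}

Over a Dedekind domain there are also non-regular sandwich matrices, and these behave differently. We treat the simplest family, using the following fact.

\begin{lemma}[van der Kallen \cite{vdK}]\label{lem:vdK}
Let $n\geq3$, and let $G$ be the group generated by the matrices $e_{ni}(x)$ and $e_{in}(y)$, where $i<n$, $x\in R$ and $y\in\q$. Then $G\cap\GL_n(R,\q)=\EL_n(R,\q)$.
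\end{lemma}

\begin{thm}\label{thm:variant}
Let $r\geq2$, let $t\in R$ be a non-zero non-unit, and put $a=I_r\oplus(t)$. For $g\in\GL_r(R)$, the matrix $g\oplus0$ is a product of idempotents of $M_{r+1}(R)^a$ if and only if $g\equiv I\pmod t$ and $g\oplus(\det g)^{-1}$ has trivial class in $\SK(R,tR)$. These $g$ form a normal subgroup of $\GL_r(R,tR)$, with quotient $\SK(R,tR)$.
\end{thm}

\begin{proof}
Write $P=M\oplus V$ with $M=R^r$ and $V=R$. Put $P'=M\oplus tV$, and let $\phi:M\to P$ be the inclusion. The map $f\mapsto fa$ is an isomorphism from the variant onto the semigroup of endomorphisms of $P$ with image in $P'$, and it fixes $g\oplus0$. By the proof of Lemma \ref{lem:paths}, the matrix $g\oplus0$ is a product of idempotents of this semigroup if and only if some sequence of moves leads from $\phi$ to $g\phi$ through maps with image in $P'$. All these maps are split.

Let $U_t^+$ consist of the elements $1+\mu$ of $U^+$ with $M\mu\sub tV$. The group $G=\langle U_t^+,U^-\rangle$ is the one in Lemma \ref{lem:vdK}, for $\q=tR$, and it preserves $P'$. By the proof of Lemma \ref{lem:elementary}, the split injections one move from $\phi\gamma$, for $\gamma\in G$, are the maps $\phi u'u\gamma$ with $u'\in U^+$ and $u\in U^-$. Such a map has image in $P'$ precisely when $u'\in U_t^+$. So the required sequence exists if and only if $g\phi\in\phi G$. By the uniqueness in \eqref{eq:g}, this means that $\gamma_0=g\oplus(\det g)^{-1}$ lies in $G$.

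Modulo $t$, every element of $G$ lies in $U^-$. As $\gamma_0$ is block diagonal, $\gamma_0\in G$ forces $\gamma_0\equiv I\pmod t$. By Lemma \ref{lem:vdK}, the condition is therefore $\gamma_0\in\EL_{r+1}(R,tR)$. Both assertions now follow from Theorem \ref{thm:BMS}(i).
\end{proof}

\begin{rem}
At $t=0$, Proposition \ref{prop:variant} allows only $g=I$, in line with the rectangular band found at the top of the idempotent generated subsemigroup in \cite{DE1}. At $t=1$ we are back in Theorem \ref{thm:main}. In between, let $R$ be a ring of integers and $n=r+1$. Every $g\in\GL_r(R,tR)$ satisfies the condition, for every $t$, precisely when all the groups $\SK(R,tR)$ are trivial. By \cite{BMS}, this is the congruence subgroup property for $\SL_n(R)$. For $R=\Z[i]$ and $t=8$, the formula in \cite{BMS} shows that the subgroup in Theorem \ref{thm:variant} has index $4$.
\end{rem}

\begin{rem}
Three problems are not settled here. We have no membership criterion for individual $2\times2$ matrices over a general Dedekind domain. We do not characterise the non-Noetherian domains that satisfy $\ID_n$. Finally, Theorem \ref{thm:variant} describes only one maximal subgroup, and the whole idempotent generated subsemigroup of a variant with a non-regular sandwich matrix remains to be determined.
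\end{rem}

\end{document}
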